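# The four growth rates of temporal exploration in dense digraphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the lifetime needed to explore always-strong temporal digraphs for every class of snapshots that is closed under deleting vertices and adding arcs. It is always one of $\Theta(n)$, $\Theta(n\log n/\log\log n)$, $\Theta(n\log n)$ and $\Theta(n^2)$, and explicit obstructions decide which case occurs.

For $\kappa$-strong snapshots of independence number at most $\alpha$, we prove that a lifetime of $O\big(n+\frac{\alpha n}{\kappa}\log\frac{2n}{\alpha}\big)$ suffices. This is tight for $2\le\alpha\le n/\log^2 n$ and $\kappa\le n/2$. It confirms a conjecture of Garlet Milani, Picasarri-Arrieta, Tang and Wu, who asked for any bound of the form $f(\alpha)n^{2-\epsilon}$.

We refute another of their conjectures by showing that one non-adjacent pair per snapshot can force a quadratic lifetime in always-unilateral temporal digraphs. Finally, we show that the minimum degree threshold for exploring undirected temporal graphs in linear time is asymptotically $n/3$.

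## 1 Introduction

A temporal digraph is a sequence of digraphs, its *snapshots*, on a common set of $n$ vertices. The length of the sequence is its *lifetime*. An agent who knows the sequence may use one arc of each snapshot, or wait. The *temporal exploration problem*, introduced by Michail and Spirakis [13], asks whether the agent can visit every vertex.

If all snapshots are strongly connected, then a lifetime of $(n-1)^2$ is enough. Erlebach, Hoffmann and Kammer [8] showed that a quadratic lifetime can be necessary, even for undirected graphs. Much of the later work looks for conditions that allow faster exploration. For connected undirected snapshots of maximum degree $\Delta$, there is an upper bound of $O(n^{3/2}\sqrt{\Delta\log n})$ [3] and a lower bound of $\Omega(\Delta n(1+\log(n/\Delta)))$ [5]. A linear bound holds when each snapshot misses a bounded number of edges of the underlying graph [12].

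Garlet Milani, Picasarri-Arrieta, Tang and Wu [9] showed that bounded degree does not help in digraphs, and turned to dense snapshots. They proved that a lifetime of $\lfloor 4n/3-1\rfloor$ suffices for semicomplete snapshots. They also obtained $O(cn)$ for strongly connected snapshots in which each vertex has at most $c$ non-neighbors. Their guiding question was which conditions give a linear lifetime, and they asked whether the second bound extends to weaker density conditions.

We answer this for all hereditary density conditions. Call a class $\mathcal C$ of digraphs *closed* if it contains arbitrarily large digraphs and is closed under isomorphism, deleting vertices and adding arcs. Let $T_{\mathcal C}(n)$ be the least lifetime that guarantees an exploration of every temporal digraph of order $n$ whose snapshots are strongly connected members of $\mathcal C$.

To describe the obstructions, call a vertex set a *clique* if any two of its vertices are joined in both directions. Write $A\Rightarrow B$ if all arcs from $A$ to $B$ are present and none from $B$ to $A$.

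- The *in-fork* of size $s$ consists of disjoint cliques $A,B,C$ of size $s$, with $A\cup B\Rightarrow C$ and no arc between $A$ and $B$. Reversing all arcs gives the *out-fork*.
- The *star chain* of size $s$ consists of $s$ disjoint *stars* $\{v_i\}\cup L_i$. The set $L_i$ of *leaves* is a clique of size $s$, and there is no arc between $L_i$ and the *center* $v_i$. For $i<j$ we have $\{v_i\}\cup L_i\Rightarrow\{v_j\}\cup L_j$.

**Theorem 1.** *Let $\mathcal C$ be a closed class.*

*(a) If $\mathcal C$ contains all digraphs, then $T_{\mathcal C}(n)=\Theta(n^2)$.*

*(b) Otherwise, if $\mathcal C$ contains all in-forks or all out-forks, then $T_{\mathcal C}(n)=\Theta(n\log n)$.*

*(c) Otherwise, if $\mathcal C$ contains all star chains, then $T_{\mathcal C}(n)=\Theta(n\log n/\log\log n)$.*

*(d) Otherwise, $T_{\mathcal C}(n)=\Theta(n)$.*

The next statement shows that cases (b), (c) and (d) all occur. It also shows that the undirected setting has a different threshold.

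**Corollary 2.** *Fix a graph $H$ with at least one edge. Consider snapshots whose graph of non-adjacent pairs has no subgraph isomorphic to $H$. The least lifetime guaranteeing an exploration is as follows.*

| $H$ | strongly connected digraphs | connected graphs |
|---|---|---|
| a star forest | $\Theta(n)$ | $\Theta(n)$ |
| bipartite, not a star forest | $\Theta(n\log n/\log\log n)$ | $\Theta(n)$ |
| $\chi(H)=3$ | $\Theta(n\log n)$ | $\Theta(n)$ |
| $\chi(H)\ge4$ | $\Theta(n\log n)$ | $\Theta(n\log n)$ |

The third conjecture in [9, Section 6] states that a lifetime of $f(\alpha)n^{2-\epsilon}$ suffices for strongly connected snapshots of independence number at most $\alpha$. We prove a sharp form of it, which also accounts for higher connectivity (Section 3).

**Theorem 3.** *Let $0<\epsilon\le1$ and $\alpha\le n$. For temporal digraphs of order $n$ whose snapshots are $\kappa$-strong and have independence number at most $\alpha$, a lifetime of*
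$$(1+\epsilon)n+O\Big(\frac{\alpha n}{\epsilon\kappa}\log\frac{2n}{\alpha}\Big)$$
*guarantees an exploration. Conversely, if $n$ is large, $2\le\alpha\le n/\log^2n$ and $\kappa\le n/2$, then some such temporal digraph has lifetime $\Omega\big(\frac{\alpha n}{\kappa}\log\frac{2n}{\alpha}\big)$ and no exploration.*

This is a temporal counterpart of the Chvátal–Erdős theorem [6], by which a graph with $n\ge3$ and $\kappa\ge\alpha$ is Hamiltonian. In the range above, $(1+o(1))n$ snapshots suffice if $\kappa\gg\alpha\log(n/\alpha)$, and no linear bound holds if $\kappa\ll\alpha\log(n/\alpha)$.

A digraph is *unilateral* if, of any two vertices, at least one can reach the other. The second conjecture in [9, Section 6] states that a lifetime of $f(c)n^{2-\epsilon}$ suffices for unilateral snapshots with at most $c$ non-neighbors per vertex. This fails as soon as the snapshots are not required to be semicomplete (Section 6).

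**Theorem 4.** *For every $n\ge4$ there is an always-unilateral temporal digraph of order $n$ and lifetime at least $\lfloor n/4\rfloor\cdot n/2$ that has no exploration, and in which every snapshot has exactly one pair of non-adjacent vertices.*

For undirected snapshots, the case of minimum degree below $n/2$ was also left open in [9]. Our methods give the following (Section 7).

**Theorem 5.** *For always-connected temporal graphs of order $n$ whose snapshots have minimum degree at least $\delta\ge1$, a lifetime of $O\big(\frac{n^2}{\delta}\log(2\delta)\big)$ guarantees an exploration. For fixed $0<\epsilon<1/3$, this is tight when $\log^2n\le\delta\le(\frac13-\epsilon)n$, whereas $O(n)$ suffices when $\delta\ge(\frac13+\epsilon)n$.*

Theorem 3 rests on a random walk that runs backward in time and rarely repeats a vertex. For Theorem 1, we extract partial orders whose chains can be visited in linear time. These generalize the *travel plans* of [9]. We then cover the vertices with one chain from each order. This is an instance of *cooperative coloring* [2], and our lower bounds in cases (b) and (c) use examples from that area [1, 4]. In particular, the rate $\log n/\log\log n$ originates in Bradshaw's work on star forests [4].

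Sparse classes are not closed in our sense, and we do not address the conjecture of [9] on directed cycles.

## 2 Preliminaries

We write $[m]=\{1,\dots,m\}$, and $\log$ is the binary logarithm. Digraphs have no loops or parallel arcs. We identify an undirected edge with a pair of opposite arcs.

Two vertices are *adjacent* if some arc joins them. The *independence number* is the largest size of a set of pairwise non-adjacent vertices. The *co-degree* of $v$ is the number of other vertices not adjacent to $v$. The sets $N^+[v]$ and $N^-[v]$ consist of $v$ together with its out-neighbors and its in-neighbors, respectively. A digraph is *$\kappa$-strong* if it has more than $\kappa$ vertices and is strongly connected after deleting any set of fewer than $\kappa$ vertices. It is *$s$-joined* if any two disjoint sets of $s$ vertices have an arc between them, in some direction.

Let $D=(D_i)_{i\in[t]}$ be a temporal digraph with vertex set $V$, and let $n=|V|$. A *temporal walk* is a sequence $(v_0,\dots,v_t)$ with $v_i\in N^+_{D_i}[v_{i-1}]$ for all $i\in[t]$. It is an *exploration* if it contains every vertex. We write $R_i(U)$ for the set of vertices reachable from $U$ within the first $i$ snapshots. The terms *always-strong*, *always-connected* and *always-unilateral* mean that every snapshot has the respective property. Since waiting is allowed, we may ignore snapshots when constructing a walk.

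The *reachability digraph* of a sequence of snapshots has an arc $uv$ whenever $u$ can reach $v\ne u$ within that sequence. Cut $D$ into blocks of $g$ consecutive snapshots, and let $D^{(g)}$ be the sequence of their reachability digraphs. An exploration of $D^{(g)}$ yields one of $D$. Each snapshot of $D^{(g)}$ arises from a snapshot of $D$ by adding arcs. Hence this operation preserves strong connectivity and membership in a closed class.

**Observation 6.** *If all snapshots are $\kappa$-strong, then every vertex reaches every other within any $\lceil(n-1)/\kappa\rceil$ consecutive snapshots.*

*Proof.* In each step, the reachable set gains at least $\kappa$ vertices or becomes $V$. ∎

**Definition 7.** A *schedule* for $X\subseteq V$ in $D$ is a partial order on $X$ such that each chain is visited by some temporal walk of $D$. Preorders $P_1,\dots,P_m$ on $X$ *cooperate* if $X=C_1\cup\dots\cup C_m$, where each $C_j$ is a possibly empty chain of $P_j$.

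Joining walks by Observation 6 gives the following.

**Observation 8.** *Let $D$ be always-strong, and suppose that it consists of $m$ consecutive parts. Suppose that each part, with its first $n-1$ snapshots removed, has a schedule for $X$, and that these schedules cooperate. Then from every starting vertex there is a temporal walk visiting $X$.*

## 3 Bounded independence number

In Section 3.1 we prove the upper bound of Theorem 3. In Section 3.2 we turn preorders that do not cooperate into temporal digraphs without an exploration, and deduce the matching lower bound.

### 3.1 Walks with few repetitions

We need a bound on fractional domination due to Harutyunyan, Le, Newman and Thomassé [10]. We include its short proof.

**Lemma 9.** *A non-empty digraph with independence number at most $\alpha$ has a probability distribution $p$ on its vertices such that $p(N^-[v])\ge 1/(2\alpha)$ for every $v$.*

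*Proof.* By the minimax theorem, it suffices to find, for every distribution $q$, a vertex $u$ with $q(N^+[u])\ge1/(2\alpha)$. Draw $u$ and $v$ independently from $q$. By the Motzkin–Straus theorem [14], they are distinct and non-adjacent with probability at most $1-1/\alpha$. By symmetry, $v\in N^+[u]$ with probability at least $1/(2\alpha)$. ∎

We apply this to one snapshot after another, and retire a vertex once it has received enough total probability.

**Lemma 10.** *Let every snapshot of $D$ have independence number at most $\alpha$. Let $\emptyset\ne X\subseteq V$, $0<\eta<1$ and $r=\lceil\eta|X|/(2\alpha)\rceil$. If $D$ has lifetime $r-1$, then some temporal walk visits at least $(1-\eta)r$ vertices of $X$.*

*Proof.* We define sets $X_1\supseteq\dots\supseteq X_r$ and distributions $p_1,\dots,p_{r-1}$ recursively. Let
$$X_t=\Big\{x\in X:\ \sum_{i<t}p_i(x)<\frac{\eta}{2\alpha}\Big\}.$$
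We have $|X\setminus X_t|\le2\alpha(t-1)/\eta<|X|$, so $X_t$ is non-empty. For $t<r$, let $p_t$ be given by Lemma 9 for $D_t[X_t]$, and extend it by zero.

Pick $v_r\in X_r$. For $t=r-1,\dots,1$, draw $v_t$ from $p_t$ conditioned on $N^-_{D_t}[v_{t+1}]$. As $v_{t+1}\in X_{t+1}\subseteq X_t$, we condition on a set of probability at least $1/(2\alpha)$. Thus $(v_1,\dots,v_r)$ is a temporal walk, and for all $i<r$ and $x\in X$,
$$\Pr[v_i=x\mid v_{i+1},\dots,v_r]\le2\alpha\,p_i(x).$$

Now condition on $v_t=x$. Since $x\in X_t$, the probability that $x$ occurs among $v_1,\dots,v_{t-1}$ is at most $2\alpha\sum_{i<t}p_i(x)<\eta$. So each of the $r$ positions is a first visit with probability at least $1-\eta$. The lemma follows by taking expectations. ∎

**Lemma 11.** *Let every snapshot of $D$ have independence number at most $\alpha\le n$, and let every vertex reach every other within any $d$ consecutive snapshots. For $0<\epsilon\le1$, a lifetime of $(1+\epsilon)n+O(\epsilon^{-1}d\alpha\log(2n/\alpha))$ guarantees an exploration.*

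*Proof.* Start with $X=V$ and proceed in rounds. In each round, reserve $d$ snapshots and apply Lemma 10 with $\eta=\epsilon/2$ to the snapshots that follow. Use the reserved snapshots to reach the start of the resulting walk. Then follow that walk and delete its vertices from $X$.

The walks from Lemma 10 use at most $n/(1-\eta)\le(1+\epsilon)n$ snapshots in total. Each round deletes at least $\max\{1,\epsilon|X|/(8\alpha)\}$ vertices. Hence $|X|\le\alpha$ after $\lceil8\epsilon^{-1}\alpha\ln(n/\alpha)\rceil$ rounds, and at most $\alpha$ further rounds are needed. ∎

### 3.2 Lower bounds

The next construction uses a changing center, as in the star construction of [8]. Let $P_1,\dots,P_m$ be preorders on a non-empty set $X$. Let $M_1,\dots,M_L$ be disjoint non-empty sets of further vertices. Write $M_{<i}$ for $M_1\cup\dots\cup M_{i-1}$, and define $M_{\le i}$, $M_{>i}$ and $M_{\ge i}$ similarly.

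The *delay construction* has $m$ phases of $L$ snapshots each. In snapshot $i$ of phase $j$:

- for distinct $x,y\in X$, there is an arc $xy$ exactly when $x\preceq y$ in $P_j$;
- $M_{<i}$ and $M_{>i}$ are cliques, $M_{>i}\Rightarrow X\cup M_{<i}$, and $X\Rightarrow M_{<i}$;
- each vertex of $M_i$ is joined in both directions to all other vertices.

This snapshot is $|M_i|$-strong. Its non-adjacent pairs are exactly the incomparable pairs of $P_j$.

**Lemma 12.** *The vertices of $X$ that a temporal walk occupies during phase $j$, including at its start and end, form a chain of $P_j$. Hence there is no exploration unless $P_1,\dots,P_m$ cooperate.*

*Proof.* A walk that leaves $X$ in snapshot $i$ of a phase arrives in $M_{\le i}$. In snapshot $i+1$, all arcs from $M_{\le i}$ end in $M_{\le i+1}$. By induction, the walk does not return to $X$ during this phase. While it stays in $X$, it follows $P_j$. ∎

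We regard a partition as the preorder in which two elements are comparable exactly when they lie in the same part.

**Lemma 13.** *Let $n$ be large, $2\le\alpha\le n/\log^2n$ and $|X|=\lfloor n/2\rfloor$. There are $m=\lfloor\frac\alpha8\log\frac n\alpha\rfloor$ partitions of $X$ into at most $\alpha$ parts that do not cooperate.*

*Proof.* Let $\rho=n/\alpha\ge\log^2n$. In each partition, give every element an independent uniform label from $[\alpha]$. Fix a choice of one label for each partition. An element avoids all chosen parts with probability $(1-1/\alpha)^m\ge4^{-m/\alpha}\ge\rho^{-1/4}$. Thus the chosen parts cover $X$ with probability at most $\exp(-\alpha\rho^{3/4}/3)$.

There are $\alpha^m\le\exp(\alpha\rho^{1/2}\log\rho)$ choices. For large $n$, the union bound shows that with positive probability none of them covers $X$. ∎

*Proof of Theorem 3.* The upper bound follows from Lemma 11 and Observation 6. For the lower bound, apply the delay construction to the partitions of Lemma 13. Split the other $\lceil n/2\rceil$ vertices into $L\ge n/(4\kappa)$ sets of size at least $\kappa$. Every snapshot is $\kappa$-strong and has independence number at most $\alpha$. The lifetime is $mL$, and Lemma 12 excludes an exploration. ∎

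For case (b) of Theorem 1, we need a construction with only three cliques. It is based on the binary cube example of [1].

**Lemma 14.** *Fix $0<\epsilon<1/3$. For large $n$ there is a temporal digraph of order $n$ and lifetime $\Omega(n\log n)$ with no exploration, such that every snapshot has the following properties.*

1. *It arises from an in-fork by deleting vertices and adding arcs.*
2. *Its pairs of opposite arcs form a connected spanning graph that is covered by three cliques and has minimum degree at least $\lfloor(\frac13-\epsilon)n\rfloor$.*

*Proof.* Let $m=\lfloor\log(\epsilon n)\rfloor$ and $L=\lfloor\epsilon n\rfloor$. Take $X=\{0,1\}^m$ and vertices $y^b_i$ for $b\in\{0,1\}$ and $i\in[L]$. Split the remaining vertices as evenly as possible into sets $Z^0,Z^1,Z$.

There are $m$ phases of $L$ snapshots. In phase $j$, define for $i\in[L+1]$
$$A^b_i=\{x\in X:x_j=b\}\cup Z^b\cup\{y^b_l:l\ge i\},\qquad C_i=Z\cup\{y^0_l,y^1_l:l<i\}.$$
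In snapshot $i$, the sets $A^0_i,A^1_i,C_i$ are cliques. We add all arcs from $A^0_i\cup A^1_i$ to $C_i$, and all arcs from $C_i$ to $\{y^0_i,y^1_i\}$. Both properties hold.

A walk that is in $A^b_i\cup C_i$ before snapshot $i$ is in $A^b_{i+1}\cup C_{i+1}$ after it. So for each $j$ there is a bit $b_j$ such that all vertices of $X$ occupied during phase $j$ have $x_j=b_j$. The walk therefore misses $(1-b_1,\dots,1-b_m)$. ∎

## 4 Classes without large forks

We now treat case (c) of Theorem 1. In Section 4.1 we reduce it to $s$-joined snapshots and construct schedules for them. In Section 4.2 we show that $O(\log n/\log\log n)$ such schedules cooperate, and that star chains give a matching lower bound.

### 4.1 Schedules

**Lemma 15.** *Let $\mathcal C$ be a closed class containing neither fork of size $s$. If $D$ is always-strong with snapshots in $\mathcal C$, then every snapshot of $D^{(s+2)}$ is $s$-joined.*

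*Proof.* Consider one block $D_1,\dots,D_{s+2}$. Suppose that $A$ and $B$ are disjoint sets of size $s$, and that no vertex of either set reaches a vertex of the other. In particular, no snapshot has an arc between them.

In $D_1$ there is no arc from $A\cup B$ to $V\setminus R_1(A\cup B)$. This set has fewer than $s$ vertices, as otherwise $\mathcal C$ would contain the out-fork of size $s$. Hence $|R_1(A)|+|R_1(B)|>n-s$.

Neither reachable set ever equals $V$, so both grow in every step. Therefore $Y=R_{s+1}(A)\cap R_{s+1}(B)$ has more than $s$ vertices. By our assumption, $Y$ is disjoint from $A\cup B$ and sends no arc to it in $D_{s+2}$. Thus $\mathcal C$ contains the in-fork of size $s$, a contradiction. ∎

Next we find a vertex that quickly reaches almost all of a given set. The second half of the proof adapts the removal of redundant vertices in [9, Section 5.1].

**Lemma 16.** *Let $g=16s^2+1$ and $b=16s^3$. If $D$ consists of $g$ snapshots, all $s$-joined, then every non-empty $X\subseteq V$ contains a vertex that reaches all but at most $b$ vertices of $X$.*

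*Proof.* The snapshots have independence number less than $2s$. Let $p_1$ and $p_2$ be given by Lemma 9 for $D_1[X]$ and $D_2[X]$. Let $U$ consist of $16s^2$ independent samples from $p_1$. Each vertex of $X$ lies outside $R_1(U)$ with probability at most $e^{-4s}<1/(4s)$. So we can fix $U$ with $p_2(X\setminus R_1(U))<1/(4s)$. Then every closed in-neighborhood in $D_2[X]$ meets $R_1(U)$, and hence $X\subseteq R_2(U)$.

We now delete one vertex of $U$ per snapshot. Suppose that $|U|\ge2$ at time $t\ge2$. For $u\in U$, let
$$Q_u=\big(X\cap R_t(U)\big)\setminus R_{t+1}(U\setminus\{u\}).$$
Note that $Q_u\subseteq R_t(u)$. For $u'\ne u$, the set $Q_u$ and its out-neighbors in $D_{t+1}$ lie in $R_{t+1}(U\setminus\{u'\})$, which avoids $Q_{u'}$. By symmetry, $Q_u$ and $Q_{u'}$ are disjoint and have no arc between them in $D_{t+1}$.

It follows that $|Q_u|<s$ for some $u$. Deleting this $u$ and passing to time $t+1$ adds fewer than $s$ unreached vertices of $X$. After fewer than $16s^2$ such steps, a single vertex remains. ∎

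In the resulting schedules, a vertex may be incomparable with many others. However, the vertices can be sorted into a bounded number of levels so that almost all of those others lie on later levels.

**Lemma 17.** *For every $s$ there are $g$ and $w$ with the following property. If $D$ consists of $gn$ snapshots, all $s$-joined, then there are a schedule for $V$ and a map $\lambda:V\to[w]$ such that each $v$ is incomparable with at most $3w$ vertices $u$ satisfying $\lambda(u)\le\lambda(v)$.*

*Proof.* Take $g$ and $b$ from Lemma 16, and cut $D$ into $n$ blocks of length $g$. For $i=1,\dots,n$, let $x_i$ be given by Lemma 16 for block $i$ and the set $V\setminus\{x_1,\dots,x_{i-1}\}$.

Put $x_i\prec x_l$ if $i<l$ and $x_i$ reaches $x_l$ within blocks $i,\dots,l-1$. By concatenating walks, we see that $\prec$ is transitive and is a schedule. Each $x_i$ is incomparable with at most $b$ vertices of larger index.

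Let $a_l$ be the least $i\le l$ with $x_i\not\prec x_l$, and let $J_l=\{a_l,\dots,l\}$. Incomparable vertices have intersecting intervals.

We claim that each integer $j$ lies in at most $w=(b+2)+b(b+1)$ of these intervals. Suppose that $j\in J_l$ and $l>j+b+1$. Since $a_l\le j$, there is $h\in\{j+1,\dots,j+b+1\}$ with $x_{a_l}\prec x_h$. Transitivity gives $x_h\not\prec x_l$. Each $h$ accounts for at most $b$ such indices $l$. There are at most $b+2$ indices with $j\le l\le j+b+1$, so the claim follows.

Let level 1 be a smallest subfamily of the intervals with the same union as the whole family. Remove it, and define the next levels in the same way. By the claim, there are at most $w$ levels. Let $\lambda(x_l)$ be the level of $J_l$.

No interval of a level $k$ contains another interval of that level, so they are ordered from left to right. An interval $J$ of level at least $k$ meets at most three of them. Indeed, if it met four, we could replace the middle two by $J$ and keep the same union. Summing over the levels $k\le\lambda(v)$ proves the lemma. ∎

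### 4.2 Tight bounds

We cover the vertices by a random greedy coloring, in the spirit of [1, 4].

**Proposition 18.** *For fixed $s$, a lifetime of $O(n\log n/\log\log n)$ guarantees an exploration of an always-strong temporal digraph with $s$-joined snapshots.*

*Proof.* We may assume that $n$ is large. Take $g,w$ from Lemma 17, and let $r=\lceil2\log n/\log\log n\rceil$ and $m=2wr$. In $m$ consecutive parts of length $n-1+gn$, find schedules $P_1,\dots,P_m$ with maps $\lambda_1,\dots,\lambda_m$. By Observation 8, it suffices to show that they cooperate.

For each vertex $v$, the pigeonhole principle gives a level $\mu(v)$ and a list of $2r$ indices $j$ with $\lambda_j(v)=\mu(v)$. Process the vertices in non-decreasing order of $\mu$. An index $j$ in the list of $v$ is *blocked* if some earlier vertex has color $j$ and is incomparable with $v$ in $P_j$. If fewer than $r$ indices are blocked, color $v$ with a uniformly random unblocked index from its list. Otherwise leave $v$ uncolored.

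A vertex $u$ that blocks $j$ for $v$ satisfies $\lambda_j(u)=\mu(u)\le\mu(v)=\lambda_j(v)$. So it belongs to a fixed set of at most $3w$ candidates. Distinct indices are blocked by distinct vertices. Moreover, whatever the earlier choices, a vertex receives any given color with probability at most $1/r$. Therefore
$$\Pr[v\text{ is uncolored}]\le\binom{2r}{r}\Big(\frac{3w}{r}\Big)^r\le\Big(\frac{12w}{r}\Big)^r=n^{-2+o(1)}.$$
With positive probability every vertex is colored. The vertices of color $j$ form a chain of $P_j$, as required. ∎

The stars in the next proof are those of Bradshaw's construction [4].

**Proposition 19.** *If a closed class $\mathcal C$ contains all star chains, then $T_{\mathcal C}(n)=\Omega(n\log n/\log\log n)$.*

*Proof.* Let $m$ be largest with $e\cdot m!\le n/2$, so that $m=\Theta(\log n/\log\log n)$. Let $X$ be the set of all sequences of distinct elements of $[m]$, including the empty sequence. Then $|X|\le n/2$.

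Fix $j\in[m]$. For each $x\in X$ not containing $j$, form a star with center $x$ whose leaves are the sequences with prefix $xj$. These stars partition $X$. Define $P_j$ by placing the stars in any linear order, making the leaves of each star equivalent, and making each center incomparable with its own leaves.

Suppose that chains $C_1,\dots,C_m$ of these preorders cover $X$. Start with the empty sequence $x$. Repeatedly choose $j$ with $x\in C_j$ and append $j$ to $x$. The chosen $j$ never occurs in $x$ already. If it did, then $x$ would be a leaf in $P_j$ of the prefix preceding $j$, and that prefix also lies in $C_j$. So the process never stops, which is absurd. Hence the preorders do not cooperate.

Apply the delay construction with $L=n-|X|$ singletons $M_i$. Each snapshot arises from a star chain by deleting vertices and adding arcs, where $M_{\ge i}$ and $M_{<i}$ serve as the first and last sets of leaves. Lemma 12 completes the proof. ∎

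## 5 Linear lifetime

We first show that excluding a star chain leaves only a bounded number of vertices of large co-degree in each reachability digraph. We then explore such temporal digraphs in linear time and complete the classification.

### 5.1 Few vertices of large co-degree

**Lemma 20.** *For every $s$ there is $q$ with the following property. Let $\mathcal C$ be a closed class not containing the star chain of size $s$, and let the snapshots of $D$ be $s$-joined members of $\mathcal C$. Then every snapshot of $D^{(257)}$ has fewer than $q$ vertices of co-degree at least $q(q+1)$.*

*Proof.* Suppose that some block of $257$ snapshots violates the conclusion. Choose greedily $q$ disjoint sets $\{v_i\}\cup L_i$, with $|L_i|=q$, such that within this block $v_i$ neither reaches nor is reached from any vertex of $L_i$.

For $i<j$ there are eight kinds of arcs between star $i$ and star $j$. Each end is a center or a leaf, and the arc goes *forward* (from $i$ to $j$) or *backward*. If $q$ is large enough, we can keep $2s$ stars, with $s$ leaves each, so that in every snapshot each kind is either completely present for all $i<j$ or completely absent for all $i<j$.

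To see this, first keep $N$ stars, where $N$ is the Ramsey number for a clique of size $2s$ with $256^{257}$ colors. For each pair of stars, shrink the leaf sets using the pigeonhole principle and the bipartite Ramsey theorem, until each kind is completely present or absent between these two stars in every snapshot. Then apply Ramsey's theorem to the pairs of stars.

Among the $257$ snapshots, two have the same kinds present. Hence any two present kinds can be used in succession by a temporal walk. We now show that no backward kind is present in these two snapshots. Throughout, $i<j$.

Since the snapshots are $s$-joined, there is an arc between the first $s$ and the last $s$ centers. Reversing the numbering if necessary, we may assume that $v_i\to v_j$. Then $v_j\to L_i$ is absent, since it would give $v_i\to v_j\to L_i$. Likewise $L_j\to v_i$ is absent, since it would give $L_j\to v_i\to v_j$.

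There is also an arc between the first $s$ centers and $L_{2s}$, so $v_i\to L_j$ is present. Then $v_j\to v_i$ is absent, since it would give $v_j\to v_i\to L_j$. Likewise $L_j\to L_i$ is absent, since it would give $v_i\to L_j\to L_i$.

Thus, in either snapshot, the first $s$ stars induce a spanning subdigraph of the star chain of size $s$. This contradicts the assumption on $\mathcal C$. ∎

### 5.2 Exploration

The next lemma is a version of [9, Theorem 7] for a subset of the vertices, and its proof follows the same plan. We use Haxell's theorem [11]: if the vertices of a graph of maximum degree at most $\Delta\ge1$ are partitioned into classes of size at least $2\Delta$, then some independent set meets every class.

**Lemma 21.** *For every $c$ there is an integer $K$ with the following property. Let $D$ be always-strong with lifetime $Kn$, and let $X\subseteq V$. If all co-degrees in every $D_i[X]$ are at most $c$, then from every starting vertex there is a temporal walk visiting $X$.*

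*Proof.* The digraphs $D_i[X]$ are $(c+1)$-joined. Take $g,b$ from Lemma 16 for $s=c+1$. We first construct a schedule from $n$ blocks of $g+1$ snapshots.

Let $Y_1=X$. While $Y_i\ne\emptyset$, choose $x_i\in Y_i$ that reaches all of $Y_i$, except a set $E_i$ of size at most $b$, within the first $g$ snapshots of block $i$. Let $T_i$ consist of $x_i$ and the vertices of $Y_i$ that $x_i$ does not reach within the whole block. Put $Y_{i+1}=Y_i\setminus T_i$.

If $y\in T_i\setminus\{x_i\}$, then in the last snapshot of the block all in-neighbors of $y$ in $Y_i$ belong to $E_i$. Hence every vertex of $T_i$ reaches all but at most $b+c$ vertices of $Y_i$ within block $i$.

Put $y\prec z$ if $y\in T_i$, $z\in T_j$ and $j>i+b+c+1$. In that case, $y$ reaches some $x_h$ with $i<h<j$ within block $i$, and $x_h$ reaches $z$ within block $h$. So $\prec$ is a schedule. Its incomparability graph has maximum degree at most $\Delta=(b+1)(2b+2c+3)$.

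Construct $2\Delta$ such schedules as in Observation 8. Apply Haxell's theorem to the disjoint union of their incomparability graphs, where the copies of each vertex form a class. This shows that the schedules cooperate, so $K=2\Delta(g+2)$ suffices. ∎

The exceptional vertices of Lemma 20 may change from one snapshot to the next, so we cannot simply set them aside. We instead divide the time by the moving-knife procedure [7].

**Proposition 22.** *Fix $c$ and $q$. A lifetime of $O(n)$ guarantees an exploration of an always-strong temporal digraph in which every snapshot has at most $q$ vertices of co-degree greater than $c$.*

*Proof.* Take $K$ from Lemma 21, and consider $2(4q+1)Kn$ snapshots. Let the *weight* of a vertex be the fraction of snapshots in which its co-degree exceeds $c$. The total weight is at most $q$.

Start with the partition of $V$ into singletons, and merge two classes whenever their combined weight is at most $1/2$. At the end, at most one class has weight at most $1/4$. So there are at most $4q+1$ classes. Each of them is a singleton or has weight at most $1/2$.

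Call $D_i$ *good* for a class $X$ if all co-degrees in $D_i[X]$ are at most $c$. Every class has at least $(4q+1)Kn$ good snapshots. Scan the snapshots in order. As soon as some unserved class has seen $Kn$ good snapshots since the last cut, assign the current interval to one such class and cut.

Each interval contains at most $Kn$ good snapshots of any class that is still unserved. Hence every class receives an interval. Applying Lemma 21 to the good snapshots of each interval in turn gives an exploration. ∎

### 5.3 The classification

*Proof of Theorem 1.* In case (a), Observation 6 gives the upper bound $(n-1)^2$. The lower bound is known [8]. It also follows from Lemma 12 with $|X|=\lfloor n/2\rfloor$, singletons $M_i$, and $|X|-1$ copies of the antichain on $X$.

In the other cases, $\mathcal C$ misses some digraph, and hence the arcless digraph of the same order. So its independence number is bounded, and Theorem 3 gives $O(n\log n)$. If $\mathcal C$ contains all in-forks, Lemma 14 gives the matching lower bound. For out-forks, reverse all arcs and the order of the snapshots. This proves (b).

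In cases (c) and (d), for every large $s$ the class contains neither fork of size $s$. Let $D$ be always-strong with snapshots in $\mathcal C$. By Lemma 15, the snapshots of $D'=D^{(s+2)}$ are $s$-joined members of $\mathcal C$. Proposition 18 applied to $D'$, together with Proposition 19, proves (c).

In case (d), choose $s$ so that $\mathcal C$ also misses the star chain of size $s$. By Lemma 20, Proposition 22 applies to $(D')^{(257)}$ and gives a linear upper bound. Finally, $\mathcal C$ contains the complete digraph of every order, and every exploration needs at least $n-1$ snapshots. ∎

*Proof of Corollary 2.* The digraphs in question form a closed class that does not contain all digraphs. The non-adjacent pairs of a fork form $K_{s,s}$, and those of a star chain form $s$ disjoint copies of $K_{1,s}$. Theorem 1 now gives the directed column.

For graphs, Theorem 3 gives $O(n\log n)$. If $\chi(H)\ge4$, the graphs in Lemma 14(2) give the matching lower bound, because their complements are 3-colorable.

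If $\chi(H)\le3$, consider the digraphs in which the pairs not joined in both directions form a graph with no subgraph $H$. This class is closed and contains all our snapshots. For a fork or star chain of size $s\ge3$, the graph of such pairs contains $K_{s,s,s}$. Thus the class falls under case (d). ∎

## 6 Always-unilateral temporal digraphs

Without strong connectivity, we can force the order in which vertices are visited. One missing edge then causes a linear delay a linear number of times.

*Proof of Theorem 4.* Let $m=\lfloor n/4\rfloor$ and $L=n-2m$. Take disjoint pairs $X_1,\dots,X_m$ and a set $M$ of $L$ further vertices. There are $m$ phases of $L$ snapshots. In phase $j$, arrange the vertices into the parts
$$X_1,\ \dots,\ X_{j-1},\ X_j\cup M,\ X_{j+1},\ \dots,\ X_m,$$
with all arcs from earlier to later parts and none in the other direction. Each $X_i$ with $i\ne j$ is a clique. On $X_j\cup M$, run one phase of the delay construction, with the antichain on $X_j$ and with $M$ split into singletons.

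The only non-adjacent pair in such a snapshot is $X_j$, and $X_j\cup M$ is strongly connected. Hence the snapshot is unilateral.

Let $i<j$. During the first $i$ phases, no arc leaves $X_{i+1}\cup\dots\cup X_m$. In later phases, no arc enters $X_1\cup\dots\cup X_i$. Therefore no temporal walk visits $X_i$ after $X_j$. An exploration must thus visit both vertices of $X_{j-1}$ before it first visits $X_j$.

We show by induction that an exploration has not visited both vertices of $X_j$ by the end of phase $j$. It has not visited $X_j$ before phase $j$: this is trivial for $j=1$, and otherwise follows from the induction hypothesis. During phase $j$, it cannot return to $X_j\cup M$ after leaving that part. By Lemma 12, it visits at most one vertex of $X_j$ in this phase.

Taking $j=m$ shows that there is no exploration. The lifetime is $mL\ge\lfloor n/4\rfloor\cdot n/2$. ∎

## 7 Undirected snapshots of large minimum degree

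A minimum degree condition does not define a closed class. It does, however, bound the independence number of the reachability digraphs.

*Proof of Theorem 5.* Consider a block of snapshots and an independent set $X$ of its reachability digraph. Call a vertex *shared* in a snapshot if it has at least two neighbors in $X$ there. Such a vertex has no neighbor in $X$ in any later snapshot of the block. Thus each vertex is shared at most once.

For the general upper bound, use blocks of length $g=\lceil2n/\delta\rceil$. Some snapshot has at most $\delta/2$ shared vertices. In it, each vertex of $X$ has at least $\delta/2$ neighbors that are not shared. Hence $|X|\le\alpha:=\min\{n,\lfloor2n/\delta\rfloor\}$. Apply Lemma 11 to $D^{(g)}$ with $d=\lceil n/g\rceil$. The number of snapshots of $D$ used is
$$O\Big(gn+gd\alpha\log\frac{2n}{\alpha}\Big)=O\Big(\frac{n^2}{\delta}\log(2\delta)\Big).$$

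Next let $\delta\ge(\frac13+\epsilon)n$. Put $h=\lceil1/\epsilon\rceil$, use blocks of length $g=2h+3$, and suppose that $X=\{u,v\}$. Among any $h$ snapshots, one has at most $\epsilon n$ shared vertices. In that snapshot,
$$|N(u)\cup N(v)|\ge2\delta-\epsilon n>n-\delta.\tag{1}$$
So $|R_h(X)|>n-\delta$, and therefore $R_{h+1}(u)\cup R_{h+1}(v)=V$. By connectivity, $R_{h+2}(u)$ and $R_{h+2}(v)$ intersect. Hence $Y=R_{h+3}(u)\cap R_{h+3}(v)$ has more than $\delta$ vertices.

By (1), in one of the last $h$ snapshots $u$ or $v$ has a neighbor in $Y$. Then one of them reaches the other, a contradiction. Thus $D^{(g)}$ has semicomplete snapshots, and Proposition 22 gives a linear bound.

It remains to prove tightness. For $n/16<\delta\le(\frac13-\epsilon)n$, use the graphs of Lemma 14(2). For $\log^2n\le\delta\le n/16$, take the partitions of Lemma 13 with $\alpha=\lfloor n/(8\delta)\rfloor$. For each label in $[\alpha]$, add $\delta$ new elements that carry this label in every partition. The partitions still do not cooperate, and at least $3n/8$ vertices are unused.

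Apply the delay construction with $|M_1|=|M_L|=\delta$ and all other $M_i$ singletons, so that $L\ge n/4$. Keep only the pairs of opposite arcs. Each resulting graph is connected and has minimum degree at least $\delta$. The lifetime is $\Omega\big(\frac{n^2}{\delta}\log\delta\big)$, and Lemma 12 excludes an exploration. ∎

## 8 Future work

Our lower bounds add arcs to the obstructions to make them strongly connected. Without closure under adding arcs, the obstructions must be different, but the list of growth rates may be the same.

**Problem 23.** Let $\mathcal C$ be a class of bounded independence number that is closed under deleting vertices and has strongly connected members of every order. Is $T_{\mathcal C}(n)$ always $\Theta(n)$, $\Theta(n\log n/\log\log n)$ or $\Theta(n\log n)$?

The union bound in Lemma 13 fails when $\alpha$ is very close to $n$.

**Problem 24.** Determine the optimal bound in Theorem 3 for $\alpha>n/\log^2n$.
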